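\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact current plateaux and logarithmic breakdown in a driven repulsive lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice gases with slowly decaying repulsion are minimal models of anomalous transport. Simulations of the driven gas at zero temperature have shown plateaux of constant current and an apparently abrupt breakdown of the insulating crystal, but the current has been calculated only at saturation. We map this gas onto a monotone growth process and prove three results. (i) For any strictly convex potential, each pair of Farey neighbors defines an explicit window of fields in which the stationary state and the current are known exactly, at every system size. For dipolar and Van der Waals forces this gives infinitely many plateaux at each irrational density. (ii) For the potential $1/x^\alpha$ the breakdown is continuous: at density $p/q$, a distance $\epsilon$ above threshold, the current is asymptotic to $(\alpha+2)/[2q\ln(1/\epsilon)]$. (iii) At weak fields $E$ the current is governed by the rational approximations of the density, and equals $E^{1/(\alpha+2)+o(1)}$ at almost all densities.
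\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about transport far from equilibrium comes from driven lattice gases~\cite{Katz,SZ}. The simplest is the totally asymmetric simple exclusion process (TASEP), whose stationary state on a ring is uniform. Further interactions usually spoil this simplicity, especially when their range is infinite. At equilibrium, by contrast, convex repulsions of infinite range are well understood in one dimension. The ground states are Hubbard's crystals~\cite{Hubbard}, and their density is a devil's staircase in the chemical potential~\cite{Bak}.

Rotondo \emph{et al.}~\cite{Rotondo} drove this gas with a constant field at zero temperature. They calculated the field at which a crystal becomes unstable and the field at which the current saturates. Between the two, their simulations showed plateaux in the current, preceded by a breakdown that they described as abrupt. As a function of density, the current formed arches ending at the fractions of a Farey sequence. The heights and edges of the intermediate plateaux, and the states that carry them, were left undetermined.

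The closest exact results we know of are those of Krapivsky~\cite{Krapivsky}. He studied a different dynamics, in which hopping is totally asymmetric and energy changes are ranked lexicographically, with no tunable field. He obtained uniform stationary states and their currents on the density intervals $(0,1/k)$ and $(1/(k+1),1/k)$ and their mirror images. These processes also describe interfaces of two-dimensional ferromagnets~\cite{KO}.

Here we solve the model of Ref.~\cite{Rotondo} on plateaux at arbitrary depth in the Farey hierarchy. We then determine the onset of the current, which turns out to be continuous, and its order of magnitude at weak fields. All results are analytical.

\section{Model}

A ring of $L$ sites carries $N$ particles, with occupations $n_x\in\{0,1\}$ and density $\rho=N/L\in(0,1)$. Each pair interacts through a potential $V$, summed over periodic images. We assume that $V$ decreases to zero and is strictly convex:
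\begin{equation}
W(\ell)=V(\ell+1)+V(\ell-1)-2V(\ell)>0
\end{equation}
for $\ell\ge2$. We set $W(1)=\infty$. Summing twice gives $\sum_{\ell\ge2}(\ell-1)W(\ell)=V(1)$. For $V(x)=1/x^\alpha$ with $\alpha>0$, the product $\ell^{\alpha+2}W(\ell)$ is a series in $\ell^{-2}$ with positive coefficients, so it decreases to $\alpha(\alpha+1)$.

A field $E\ge0$ points to the left. A forward (leftward) jump to an empty neighboring site is allowed if its energy change satisfies $\Delta H\le E$, and a backward jump if $\Delta H<-E$. Allowed jumps occur at rate $1/2$. This reproduces the stationary currents of Ref.~\cite{Rotondo}, except at the finitely many fields where ties occur. There our convention gives the limit from larger $E$.

Define a height by $h(x)-h(x-1)=n_x$, and let $\chi$ be the indicator of the set
\[
S=\{(x,y)\in\mathbb Z^2:\ y\le h(x)\}.
\]
This set has period $P=(L,N)$, and points will always be added or removed together with their translates by $P$. We call $z\notin S$ a \emph{corner} if $z+(1,0)$ and $z-(1,1)$ are in $S$. A forward jump from $x+1$ to $x$ adds the corner $z=(x,h(x)+1)$ and changes the energy by
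\[
\sum_{k\ge1}[V(k)-V(k+1)](n_{x-k}-n_{x+1+k})-\eta_L .
\]
The constant $\eta_L=\sum_{j\ge1}W(jL)$ removes the images of the jumping particle, which move with it. It vanishes as $L\to\infty$, and we absorb it in the field. From now on $E$ denotes the applied field plus $\eta_L$, so that $E\ge\eta_L$.

Now substitute $V(k)-V(k+1)=\sum_{\ell>k}W(\ell)$. The sum $\sum_{k<\ell}n_{x+1+k}$ counts the integers $0<m<\ell$ with $z+(\ell,m)\in S$, while $\sum_{k<\ell}n_{x-k}$ counts those with $z-(\ell,m)\notin S$. The cost of a corner is therefore
\begin{equation}
\Delta(z,S)=\sum_{u\in U}w(u)\,[1-\chi(z+u)-\chi(z-u)],
\label{cost}
\end{equation}
where $U=\{u\in\mathbb Z^2:0<u_2<u_1\}$ and $w(u)=W(|u_1|)$. The corner may be added if $\Delta\le E$, and the reverse move is allowed if $\Delta>E$. This is an infinite-range relative of threshold growth~\cite{GG}.

The cost can only decrease when $S$ grows. Hence, if $S\subset S'$, a point that may be added to $S$ either lies in $S'$ or may be added to it. Likewise, a point that may be removed from $S'$ is either absent from $S$ or may be removed from it. Attach a Poisson clock to each point modulo $P$. Two ordered copies driven by the same clocks then stay ordered, even if the upper one feels a larger field. We refer to this standard coupling~\cite{Liggett} as \emph{monotonicity}. Any initial set lies between two vertical translates of any other, so
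\begin{equation}
J=\lim_{t\to\infty}\langle h_t(x)\rangle/t
\end{equation}
is independent of the initial state. It is the current of every stationary state, and it is nondecreasing in $E$.

A convenient initial state is the Hubbard crystal
\[
S_{\rm H}=\{z:\phi(z)\le0\},\qquad \phi(z)=z_2-\rho z_1 .
\]
Starting from it, \emph{no backward jump is ever allowed}. Indeed, as long as the set grows, the cost of a point already added stays at most $E$. For $z\in S_{\rm H}$, one of $z\pm u$ lies in $S_{\rm H}$, and it survives the removal of $z$ unless $u$ is a multiple of $P$. The cost of such a point is thus at most $\eta_L\le E$.

\section{Results}

\subsection*{Exact values of the quantized current}

Let $p/q<\rho<p'/q'$, where the two fractions lie in $[0,1]$ and are Farey neighbors, $p'q-pq'=1$. Let $A$ be the block with occupations $\lfloor kp/q\rfloor-\lfloor(k-1)p/q\rfloor$, $k=1,\dots,q$, and let $B$ be the analogous block for $p'/q'$. These are unit cells of Hubbard crystals, also known as Christoffel words~\cite{BLRS}. A tiling of the ring by these blocks uses
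\[
N_A=p'L-q'N,\qquad N_B=qN-pL
\]
of them. Define the two fields
\begin{equation}
\begin{split}
E_-&=\sum_{i,j\ge1}W(iq+jq'),\\
E_+&=\min\Big\{W(q)-\sum_{i\ge2,\,j\ge1}W(iq+jq'),\\
&\hspace{1.35cm}W(q')-\sum_{i\ge1,\,j\ge2}W(iq+jq')\Big\}.
\end{split}
\label{edges}
\end{equation}
Whenever $E_-<E_+$, the following statements hold.

(\emph{i}) For $E_-\le E<E_+$ the stationary state is unique, and it is uniform on the configurations tiled by $A$ and $B$. The allowed jumps in this state are exactly the exchanges $AB\to BA$.

(\emph{ii}) Throughout this window
\begin{equation}
J=\frac{N_AN_B}{2L\,(N_A+N_B-1)},
\label{Jfinite}
\end{equation}
which in the thermodynamic limit becomes
\begin{equation}
J=\frac12\,\frac{(q\rho-p)(p'-q'\rho)}{(q\rho-p)+(p'-q'\rho)} .
\label{Jplateau}
\end{equation}

(\emph{iii}) The edges are sharp. For fixed $0<E<E_-$ and all sufficiently large $N_A$ and $N_B$, the current is strictly smaller than (\ref{Jfinite}). For fixed $E>E_+$ it is likewise strictly larger.

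To prove these statements we change the basis of $\mathbb Z^2$ to $a=(q,p)$ and $b=(q',p')$. Let $K=\{ia-jb:i,j\ge0\}$, and call $S$ a \emph{staircase} if $S+K\subset S$. The cone $K$ contains
\[
(1,0)=p'a-pb,\qquad -(1,1)=(q'-p')a-(q-p)b .
\]
A staircase consists of the lattice points on or below a unique path with steps $a$ and $b$. Its height is the integer part of this path, so staircases correspond to tilings by $A$ and $B$. Call $z\notin S$ a \emph{notch} if $z+a$ and $z-b$ are in $S$. Adding a notch turns $AB$ into $BA$, as in the usual interface picture of the TASEP~\cite{Rost}.

Every $u\in U$ either lies in $\pm K$ or equals $ia+jb$ with $i,j\ge1$, and all vectors of the second kind belong to $U$. If $S$ is a staircase and $z\notin S$, then $z-K$ is disjoint from $S$. The terms of Eq.~(\ref{cost}) with $u\in\pm K$ are therefore nonnegative.

If $z$ is a notch, all points of $z+K$ other than $z$ lie in $S$. Then $z$ is a corner, and the terms with $u\in\pm K$ vanish. Each remaining bracket is at most $1$, so $\Delta\le E_-$.

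Suppose instead that $z$ is a corner with $z+a\notin S$. Then $a\ne(1,0)$, so $a\in U$, and $u=a$ contributes $W(q)$. The points $z+a+jb$ also lie outside $S$. Negative terms can thus come only from $i\ge2$, $j\ge1$, and $\Delta$ is at least the first entry of $E_+$. In the same way, $z-b\notin S$ gives the second entry. Inside the window, the allowed forward jumps of a staircase are therefore exactly its notches.

Next, take any configuration $S$ and staircases $T\subset S\subset T'$. Up to a vertical shift, $T'$ is arbitrary. Since $\phi(a)<0<\phi(b)$, a point of $T'\setminus T$ with minimal $\phi$ is a notch of $T$. We can thus pass from $T$ to $T'$ through staircases $T_k$, one notch at a time. By monotonicity, each step $S\cup T_k\to S\cup T_{k+1}$ is trivial or allowed. Hence every configuration can reach every tiling by forward jumps. Taking $S=S_{\rm H}$ shows that tilings allow no backward jumps, so they form the only recurrent class.

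A cyclic word contains equally many pairs $AB$ and $BA$, so the uniform measure on this class is stationary. Under it the cyclic order of the blocks is that of a uniformly random word, with $N_AN_B/(N_A+N_B-1)$ pairs $AB$ on average. Each exchange is the jump of one particle across one bond. This proves (\emph{i}) and (\emph{ii}).

For (\emph{iii}), we first check that the cost bounds are attained as $N_A,N_B\to\infty$. Around the notch $z$ of $\cdots BB\,AB\,AA\cdots$, the set $S$ coincides with $(z+K)\setminus\{z\}$, and the cost tends to $E_-$. Around the notch $z$ of $\cdots AAA\,BBB\cdots$, the complement of $S$ coincides with $z-K$. Then $z-a$ (if $q\ge2$) and $z+b$ (if $q'\ge2$) are corners, and their costs tend to the two entries of $E_+$. So for $E$ as in (\emph{iii}), the allowed jumps of some tiling differ from those inside the window.

It remains to show that this changes the current. Fix $E_0$ inside the window, with generator $\mathcal L_0$ and current $J_0$. Put $|S|=\sum_{x=1}^Lh(x)$ and
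\[
g(S)=\lim_{t\to\infty}\big[\langle|S_t|\rangle-LJ_0t\big],
\]
where $S_t$ starts from $S$ and evolves at field $E_0$. The chain of particle configurations is finite and has a unique stationary state. Hence the limit exists, $g(S)-|S|$ depends only on the particle configuration, and $\mathcal L_0g=LJ_0$.

The function $g$ is strictly increasing. Indeed, for coupled copies with $S\subsetneq S'$, the difference $g(S'_t)-g(S_t)$ is nonnegative and has constant mean. With positive probability, the clock of a given point of $S'\setminus S$ stays silent up to time $1$ while $S'$ makes any prescribed number of jumps, all forward. The silent clock bounds $|S_1|$ from above, so the mean is positive.

Averaging over a stationary state at field $E$, we have
\[
L\,[J(E)-J_0]=\langle(\mathcal L_E-\mathcal L_0)g\rangle .
\]
Every jump allowed at only one of the two fields contributes with the sign of $E-E_0$. If the average vanished, the two dynamics would agree on the support of this state. The support would then be closed under $\mathcal L_0$ and contain all tilings, including the one found above. This contradiction proves (\emph{iii}).

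Nonempty windows occur at arbitrary depth in the hierarchy. Take $V(x)=1/x^\alpha$ with $\alpha\ge3$, and suppose that $q\le q'\le4q$ and $q'\ge2$; Eq.~(\ref{edges}) is symmetric in the denominators. Then $W(iq+jq')\le W(q')(j+i/4)^{-5}$, and by convexity
\[
\sum_{i\ge1}\Big(j+\frac i4\Big)^{-5}\le\int_{1/2}^\infty\!\Big(j+\frac x4\Big)^{-5}dx=\Big(j+\frac18\Big)^{-4}.
\]
Thus $E_-/W(q')\le(8/9)^4+\zeta(4)-1<0.71$. The second entry of $E_+$ is at least $[2-\zeta(4)]W(q')$, and the first is at least $[1-\sum_{k\ge3}(k-2)k^{-5}]W(q)$. Both exceed $0.91\,W(q')$, so the window contains
\begin{equation}
0.71\,W(q')\le E\le0.91\,W(q').
\end{equation}
An irrational density with convergents $p_k/q_k$ lies between the neighbors $p_k/q_k$ and $(p_k+p_{k-1})/(q_k+q_{k-1})$. Their denominators differ by a factor of at most two. Every irrational density therefore has infinitely many plateaux given by Eq.~(\ref{Jplateau}).

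As an example, $\rho=3/10$, the case of Fig.~1 in Ref.~\cite{Rotondo}, lies in five Farey intervals. All have nonempty windows for $\alpha\ge3$:
\[
\begin{array}{c|ccccc}
\text{interval}&(0,1)&(0,\frac12)&(0,\frac13)&(\frac14,\frac13)&(\frac27,\frac13)\\[2pt]\hline
J&21/200&3/35&3/80&1/30&1/40
\end{array}
\]
For $\alpha=3$ the second plateau extends from $E_-=1-\frac34\zeta(3)\approx0.098$ to $E_+=\frac34\zeta(3)-\frac18\approx0.777$.

\subsection*{Continuous breakdown of the insulator}

Let now $\rho=p/q$ in lowest terms. The crystal becomes unstable at~\cite{Rotondo}
\begin{equation}
E_{\rm thr}(p/q)=\sum_{k\ge1}W(kq).
\end{equation}
On a finite ring, the current jumps there from zero to exactly
\begin{equation}
J(E_{\rm thr})=\Big(2q\sum_{k=1}^{L/q}\frac1k\Big)^{-1},
\label{jump}
\end{equation}
whatever the potential. For $V(x)=1/x^\alpha$ and $\epsilon=E-E_{\rm thr}\ge0$, we will show that
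\begin{equation}
\frac1{2qJ}=\ln\xi+O(\ln\ln\xi),\quad
\xi=\min\{L,\epsilon^{-\frac1{\alpha+2}}\},
\label{onset}
\end{equation}
as $\xi\to\infty$, with constants depending only on $\alpha$ and $q$. Taking $L\to\infty$ first, the transition is continuous:
\begin{equation}
J\sim\frac{\alpha+2}{2q\,\ln(1/\epsilon)},\qquad\epsilon\to0^+ .
\end{equation}

Divide the plane into layers, labeled by $\nu(z)=qz_2-pz_1$. Each has $L/q$ points per period. With sums over $u\in\pm U$, Eq.~(\ref{cost}) reads
\begin{equation}
\begin{split}
\Delta=E_{\rm thr}(p/q)&+\sum_{\nu(u)>0}w(u)[1-\chi(z-u)]\\
&-\sum_{\nu(u)\ge0}w(u)\chi(z+u).
\end{split}
\label{layers}
\end{equation}
In the crystal the last sum vanishes, so $J=0$ for $E<E_{\rm thr}$.

At $E=E_{\rm thr}$, every missing point of the lowest incomplete layer may be added. A higher point may not: its last sum vanishes, while distant translates of any missing point make its first sum positive. The layers thus fill one at a time. Each takes the maximum of $L/q$ exponential times of mean $2$, and raises the mean height by $1/q$. This gives Eq.~(\ref{jump}).

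We next derive a lower bound on $J$ that holds for any density and potential. Choose $0<d\le\min\{\rho,1-\rho\}$ and $\epsilon>0$ such that
\begin{equation}
\sum_{u\in U,\ |\phi(u)|<d}w(u)\le E-\epsilon .
\label{cond}
\end{equation}
Let $G$ consist of $(-1,0)$, $(1,1)$, and the vectors $u\in\pm U$ with $\phi(u)\ge d$. Put $\kappa(u)=\min\{1,w(u)/\epsilon\}$, which equals $1$ on the first two vectors. Then, for every $\theta>0$,
\begin{equation}
J\ge\frac{1-\Sigma}{2\theta},\qquad
\Sigma=\sum_{u\in G}\kappa(u)\,e^{-\theta\phi(u)} .
\label{lower}
\end{equation}

The proof adapts the exponential moment method for branching processes~\cite{Kingman}. Start from $S_{\rm H}$. For $\phi(z)>0$, let $t_0(z)$ be the time at which the addition of $z$ becomes allowed, and $t_1(z)$ the time at which it occurs. The addition stays allowed, so $t_1-t_0$ is an exponential time of mean $2$, independent of $t_0$.

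If $\sum_{u\in G}\kappa(u)[1-\chi(z-u)]<1$, then a point $z\notin S$ is a corner, and Eqs.~(\ref{cost}) and (\ref{cond}) give $\Delta\le E$. This sum is therefore at least $1$ before $t_0(z)$. For $\lambda>0$ it follows that
\[
e^{\lambda t_0(z)}\le1+\sum_{u\in G,\ \phi(z-u)>0}\kappa(u)\,e^{\lambda t_1(z-u)} .
\]
Hence $\mu(z)=e^{-\theta\phi(z)}\langle e^{\lambda t_1(z)}\rangle$ satisfies
\[
(1-2\lambda)\,\mu(z)\le1+\Sigma\max_{0<\phi(z')<\phi(z)}\mu(z').
\]
The values of $\phi$ are multiples of $1/L$, and induction on them gives $\mu\le(1-2\lambda-\Sigma)^{-1}$ whenever $2\lambda<1-\Sigma$. By Markov's inequality, ${\rm Prob}[h_t(0)<y]\le{\rm const}\cdot e^{\theta y-\lambda t}$. Thus $J\ge\lambda/\theta$, which proves Eq.~(\ref{lower}).

At $\rho=p/q$ we take $d=1/q$ and $\epsilon=E-E_{\rm thr}$. Assume for now that $\xi=\epsilon^{-1/(\alpha+2)}\le L$. The sum of $\kappa$ over one layer is at most $2\sum_{\ell\ge1}\min\{1,W(\ell)/\epsilon\}\le C\xi$, so $\Sigma\le C\xi/(e^{\theta/q}-1)$. Choosing $\theta=q\ln(1+C\xi\ln\xi)$ yields
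\begin{equation}
\frac1{2qJ}\le\ln\xi+\ln\ln\xi+O(1).
\label{half1}
\end{equation}

For the opposite bound, choose an integer $r\le\xi$, of order $\xi$, with $W(r)>2\epsilon$. Choose also an integer $R\ge r$, bounded by a power of $\xi$, with $2\sum_{\ell>R}(\ell-1)W(\ell)\le\epsilon$. Just before a point $z$ is added, one of two conditions holds:

(a) $S$ contains a point $z'$ with $\nu(z')\ge\nu(z)$ and $|z'_1-z_1|\le R$;

(b) $S$ contains all the points $z-u$ with $\nu(u)=1$ and $2\le u_1\le r$.

Indeed, if (a) fails, the last sum in Eq.~(\ref{layers}) is at most $\epsilon$. The first is then at most $2\epsilon$, which forces (b). The points in (b) occupy $m\ge r/q-2$ distinct columns of the ring. We define the \emph{parent} of $z$ as $z'$ in case (a), and otherwise as the earliest added of these $m$ points.

The growth from $S_{\rm H}$ can be generated with one clock of rate $1/2$ per column. Set
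\[
\tau=\ln^3\xi,\quad s=2\ln\frac{m}{\ln^4\xi}-1,\quad k=\lceil4(2R+1)\tau\rceil .
\]
For a column $x$ and a time interval $[t,t+\tau]$, consider two exceptional events.

The first is a time-ordered chain of $k$ clock rings ending in column $x$, with consecutive columns at most $R$ apart. Its probability is at most $[(2R+1)\tau/2]^k/k!\le e^{-k}$.

The second is that, for some column within distance $kR$ of $x$, the $m$ clocks involved in (b) all ring within a time span $s$. Its probability is at most
\[
(2kR+1)(\tau+1)\big(1-e^{-(s+1)/2}\big)^m .
\]
The last factor is at most $e^{-\ln^4\xi}$. For large $\xi$, the union $\mathcal B$ of the two events thus has probability at most $e^{-\frac12\ln^4\xi}$.

Let $Y_t(x)=qh_t(x)-px$ be the layer of the top point in column $x$. Start from this point at time $t+\tau$, and follow parents until a point of $S_t$ is reached. Outside $\mathcal B$, this takes fewer than $k$ steps. Steps of type (a) do not lower the layer. Each step of type (b) lowers it by one and, unless it is the final step, goes back in time by more than $s$. Therefore
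\[
Y_{t+\tau}(x)\le\max_{|y-x|\le kR}Y_t(y)+\tau/s+1 .
\]
On $\mathcal B$ we use $Y_{t+\tau}(x)\le Y_t(x)+q\mathcal N$, where $\mathcal N$ is the Poisson number of rings in column $x$. The Cauchy--Schwarz inequality gives $\langle e^{q\mathcal N}1_{\mathcal B}\rangle\le\exp[(e^{2q}\tau-\ln^4\xi)/4]\le1$ for large $\xi$.

The clocks are independent of the past, so $Z_t=\max_x\langle e^{Y_t(x)}\rangle$ obeys
\[
Z_{t+\tau}\le(2kR+2)\,e^{\tau/s+1}Z_t .
\]
Iterating and using Jensen's inequality, we find $qJ\le1/s+O(\ln^{-2}\xi)$, that is,
\begin{equation}
\frac1{2qJ}\ge\ln\xi-4\ln\ln\xi-O(1).
\label{half2}
\end{equation}
Equations (\ref{half1}) and (\ref{half2}) prove Eq.~(\ref{onset}) for $\epsilon\ge L^{-\alpha-2}$. For smaller $\epsilon$, monotonicity places $J$ between (\ref{jump}) and its value at $\epsilon=L^{-\alpha-2}$, and both have the required form.

\subsection*{Fractal hierarchy at weak fields}

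Equation (\ref{lower}) also shows that no new insulating densities appear in the thermodynamic limit. Let $N/L\to\rho\in(0,1)$ and $E>E_{\rm thr}(\rho)$, with $E_{\rm thr}=0$ at irrational densities. At the limiting density, the sum in Eq.~(\ref{cond}) tends to $E_{\rm thr}(\rho)$ as $d\to0$. Since $w$ is summable on $U$, a single pair $(d,\epsilon)$ works for all $N/L$ close to $\rho$. As $\Sigma\le e^{-\theta d}[2+V(1)/\epsilon]$, the current stays bounded away from zero.

For $V(x)=1/x^\alpha$ we can estimate its size at all densities and all small fields, on or off the plateaux. Let
\[
D_\rho(Q)=\min_{1\le\ell\le Q}\ \min_{j\in\mathbb Z}|\ell\rho-j| .
\]
There are positive constants $c_1,c_2,C$, depending only on $\alpha$, such that for all $L$, $N$ and sufficiently small $E$,
\begin{equation}
\tfrac18D_\rho\big(c_2E^{-\frac1{\alpha+2}}\big)\le J\le C\,D_\rho\big(c_1E^{-\frac1{\alpha+2}}\big).
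\label{weak}
\end{equation}

For the lower bound, choose $c_2$ so large that $Q=\lfloor c_2E^{-1/(\alpha+2)}\rfloor$ satisfies $\sum_{j\ge1}W(jQ)\le E/4$. Take $d=D_\rho(Q)$, which we may assume positive. Two lattice points in the same strip $kd\le\phi<(k+1)d$ are more than $Q$ columns apart. The strip $k=0$ contains the origin, so Eq.~(\ref{cond}) holds with $\epsilon=E/2$. In each strip $k\ge1$, the sum of $\kappa$ is at most $2[1+\sum_jW(jQ)/\epsilon]\le3$. Hence $\Sigma\le3/(e^{\theta d}-1)$, and $\theta=(\ln7)/d$ gives $J\ge d/(4\ln7)>d/8$.

For the upper bound, choose $c_1$ so small that $W(\ell)\ge2E$ for $\ell\le Q=c_1E^{-1/(\alpha+2)}$. Write $\delta=D_\rho(Q)=|q\rho-p|$ with $q$ minimal. Then $p$ and $q$ are coprime, and $q\delta\le1$ by Dirichlet's bound $D_\rho(Q)\le1/Q$. If $q=1$, exclusion alone gives $J\le\delta/2$. If $\delta=0$, then $E<E_{\rm thr}(\rho)$ and $J=0$.

In the remaining cases we use Eq.~(\ref{layers}) for the fraction $p/q$; that identity does not require $\rho=p/q$. A point can be added only if the last sum is at least $W(q)/2$. Put $\gamma=2/(\alpha+2)$ and, for $\Lambda\ge1$,
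\[
\Gamma=\{u:\ \nu(u)\ge0,\ |u_1|\le\Lambda q\,[1+\nu(u)]^\gamma\}.
\]
Points of a layer are $q$ columns apart. The vectors outside $\Gamma$ therefore contribute to that sum at most a constant times
\[
\Lambda^{-\alpha-1}q^{-\alpha-2}\sum_{k\ge0}(1+k)^{-\gamma(\alpha+1)} .
\]
The series converges, so this contribution is below $W(q)/2$ for a large $\Lambda$ depending only on $\alpha$. Thus $z$ can be added only if $z+\Gamma$ meets $S$, and
\[
\frac{d}{dt}\langle\chi_t(z)\rangle\le\frac12\sum_{u\in\Gamma}\langle\chi_t(z+u)\rangle .
\]
Layer $k$ contains at most $2\Lambda(1+k)^\gamma+1$ vectors of $\Gamma$, and each satisfies
\[
\frac{\phi(u)}{\delta}\ge\frac{k}{q\delta}-\frac{|u_1|}{q}\ge k-\Lambda(1+k)^\gamma .
\]
Since $\gamma<1$, we have $\frac12\sum_{u\in\Gamma}e^{-\phi(u)/\delta}\le C$, with $C$ depending only on $\alpha$.

Start from $S_{\rm H}$ and let $M_t=\sup_ze^{\phi(z)/\delta}\langle\chi_t(z)\rangle$. This is finite, because each height increment is bounded by a Poisson variable. The estimates above give $M_t\le1+C\int_0^tM_{t'}\,dt'$, so $M_t\le e^{Ct}$. Hence ${\rm Prob}[h_t(0)\ge y]\le e^{Ct-y/\delta}$ and $J\le C\delta$, which completes the proof.

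Since $D_\rho$ is continuous in $\rho$, Eq.~(\ref{weak}) passes to every limit point of the current as $N/L\to\rho$. Dirichlet's bound gives $J=O(E^{1/(\alpha+2)})$ at all densities. A matching lower bound holds for all small $E$ if and only if $QD_\rho(Q)$ is bounded away from zero, that is, if and only if $\rho$ is irrational with bounded continued-fraction coefficients~\cite{HW}. For almost every $\rho$, the Borel--Cantelli lemma gives $D_\rho(Q)=Q^{-1+o(1)}$, and so
\begin{equation}
J=E^{\frac1{\alpha+2}+o(1)},\qquad E\to0 .
\end{equation}
The exponent is $1/5$ for dipolar forces and $1/8$ for Van der Waals forces. The zero-field conductivity is thus infinite at almost all densities, although it vanishes at every rational one.

\section{Discussion}

On each plateau found here, the carriers are unit cells of two neighboring crystals, which pass each other like the particles and holes of a TASEP. The potential fixes the edges of the plateau but not its height, and the corresponding arch of $J(\rho)$ is the explicit curve (\ref{Jplateau}). The edges are the same for all densities in a Farey interval. This agrees with the observation of Ref.~\cite{Rotondo} that the transitions between plateaux hardly depend on the density. Grouping the vectors $ia+jb$ by their slope also shows that $E_-$ is the sum of the thresholds of all rational densities inside the interval.

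For the interval $(0,1)$ we recover the saturation field $V(1)$ and the current $\rho(1-\rho)/2$ of Ref.~\cite{Rotondo}. On the intervals treated by Krapivsky~\cite{Krapivsky}, Eq.~(\ref{Jplateau}) coincides with his currents, up to the unit of time.

Equations (\ref{jump}) and (\ref{onset}) correct the picture of an abrupt breakdown, and explain why simulations suggest it. For the interval whose mediant is $p/q$, Eq.~(\ref{Jplateau}) gives $J=1/(4q)$ at $\rho=p/q$. At $\rho=1/4$ the jump (\ref{jump}) is about $34\%$ of this value for $L=840$, and still $28\%$ for $L=2520$. Nevertheless, it vanishes as $1/\ln L$. The cause is the infinite range of the force: near threshold, one missing point delays the next layer over a diverging distance $\xi$.

Some questions remain open. The windows (\ref{edges}) do not cover all fields, and further plateaux may lie between them. In those regions we have no closed formula, and we have not proved that $J$ converges as $L\to\infty$. Our estimates there are uniform in $L$ and apply to every limit point. Finally, the strict inequalities at the plateau edges hold on all large rings, but we have not shown that they remain strict in the limit.

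\end{document}
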